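\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Co}{\mathit{Co}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{sthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem*{eg}{Example}
\numberwithin{equation}{subsection}
\title{\textsc{Supersymmetry in type $E_7$ and the simple group $U_3(8)$}}
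\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson-Freyd's classification of $N=1$ vertex operator superalgebras with no
free fermions and with even part a simply connected WZW algebra leaves open
whether there are examples of type $E$. We show that there are. The self-dual
vertex operator superalgebra of rank $14$ with even part $E_{7,1}\otimes
E_{7,1}$ admits an $N=1$ structure whose full symmetry group is $U_3(8).6$.
This group is not involved in Conway's group. The same algebra admits a second,
inequivalent $N=1$ structure. We also show that every odd unimodular lattice of
rank at most $16$ with no vectors of norm one has a supersymmetric vertex
algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the question of which vertex operator superalgebras
(VOSAs) are supersymmetric, and which finite groups appear when they are.

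The model example is due to Duncan \cite{Dun07}. The self-dual VOSA of rank $12$
with no free fermions (that is, no vectors of degree $1/2$) has a Lie group of
type $D_{12}$ as its symmetry group. It also contains an $N=1$ superconformal
element, and the stabilizer of this element is Conway's group $\Co_1$. In
\cite{Dun06} Duncan made a method of this observation. One starts with a VOSA
acted on by a Lie group, chooses a finite subgroup that is irreducible on the Lie
algebra, and enhances the conformal structure by a vector which that subgroup
fixes. One then shows that the stabilizer of the vector is finite, and
identifies it by a maximality argument. In this way he realized the Rudvalis
group in rank $28$.

Johnson-Freyd \cite{JF} asked which other VOSAs behave like the rank $12$
example. He considered $N=1$ VOSAs with no free fermions whose even part is a
simply connected WZW algebra, meaning a tensor product of simple affine vertex
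algebras at positive integral levels. Outside type $E$ he classified them. There
are two infinite families and nine exceptional examples, and the symmetry groups
of the exceptional examples all come from the Leech lattice. In type $E$ the
candidates for the even part are
\[
   E_{7,1}\otimes E_{7,1},\qquad E_{7,2},\qquad E_{8,2},
\]
and he left open whether any of them occurs.

The question also arises in the study of self-dual VOSAs. Those of small rank are
classified \cite{BLTZ,HM,Ray}. After rank $12$, the first one with non-zero odd
part and no free fermions has rank $14$ and even part $E_{7,1}\otimes E_{7,1}$.
We denote it $V^{E}$. It satisfies the bound on Ramond sector energies which Bae,
Duan and Lee \cite{BDL} proposed as a test for supersymmetry. However, the
constructions from ternary codes in \cite{GJF} give only ranks divisible by $4$,
and the recent constructions of \cite{Pei} concern ranks divisible by $12$. To our
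knowledge no superconformal element of $V^E$ was known. Such an element has $3136$
coordinates, and must satisfy a quadratic equation with values in a space of
dimension $21035$.

\medskip

We apply Duncan's method to $V^E$, and obtain the following result.

\begin{sthm}[\ref{thm:main}, \ref{thm:second}]
The VOSA $V^E$ has an $N=1$ superconformal element $\tau_U$ whose stabilizer in
$\Aut(V^E)$ is $U_3(8).6$. Up to automorphisms of $V^E$, it is the only
superconformal element fixed by a copy of $U_3(8)$. There is a second
superconformal element $\tau_G$ in $V^E$ which is not equivalent to $\tau_U$.
\end{sthm}

Thus type $E$ does occur, and the list in \cite{JF} is incomplete once that type
is admitted. The order of $U_3(8)$ is divisible by $19$ and the order of $\Co_1$
is not, so the new symmetry group cannot come from the Leech lattice.

The element $\tau_U$ comes from the embedding of $U_3(8)$ in $E_7(\CC)$ found by
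Griess and Ryba \cite{GR94}. The new step is to use two different embeddings at
once. The group $U_3(8)$ has one irreducible character of degree $56$, but three
of degree $133$. It can therefore act on the two tensor factors so that their
modules of dimension $56$ are isomorphic while their Lie algebras are not. The
first property supplies an invariant vector of degree $3/2$, and the second forces
that vector to be superconformal.

Our treatment of $\tau_U$ relies on \cite{GR94}, and the determination of its
stabilizer relies on the classification of finite simple groups. The construction
of $\tau_G$ uses neither. It combines the superconformal elements attached to Lie
algebras by Goddard--Olive \cite{GO} and Kac--Todorov \cite{KT} with a change of
lattice. Orbifolds of such free fermion theories in rank $12$ are studied in
\cite{HPPV}.

We do not decide the cases $E_{7,2}$ and $E_{8,2}$. We do show that $E_{8,2}$ is
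the only case left among self-dual VOSAs of rank at most $16$ with non-zero odd
part and no free fermions (Corollary~\ref{cor:small}).

\subsection{Outline}

In \S\ref{sec:sc} we give a criterion for an invariant vector to be
superconformal. In \S\ref{sec:VE} we describe $V^E$ and its automorphisms. In
\S\ref{sec:U} we study the embeddings of $U_3(8)$ in $E_7(\CC)$, construct
$\tau_U$, and determine its symmetry group. In \S\ref{sec:Cl} we construct
$\tau_G$ and treat the other lattices of small rank.

\subsection{Notation}

We work over $\CC$. Every VOSA $V=\bigoplus_{n\in\frac12\ZZ_{\geq0}}V_n$ is
assumed to have finite dimensional homogeneous spaces, with $V_0=\CC\vac$, and
with the parity of $V_n$ equal to that of $2n$. We write $Y(a,z)=\sum
a_{(n)}z^{-n-1}$ for vertex operators, $\omega$ for the Virasoro element,
$L(n)=\omega_{(n+1)}$ for its modes, and $\theta$ for the parity involution. The
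\emph{rank} is the central charge. Automorphisms are required to fix $\omega$,
and $\Aut(V,\tau)$ is the stabilizer in $\Aut(V)$ of a vector $\tau$. A
superscript group denotes fixed points.

The \emph{norm} of a lattice vector $x$ is $(x,x)$. The VOSA of a positive definite
integral lattice $L$ is denoted $V_L$, and $e^x$ is its standard vector of degree
$(x,x)/2$ attached to $x\in L$. We refer to \cite{Kac} for lattice VOSAs and the
boson--fermion correspondence. Our notation for finite groups follows
\cite{ATLAS}.

\section{Superconformal elements}\label{sec:sc}

\subsection{Structure}

\begin{defn}
Let $V$ be a VOSA of rank $c$. A vector $\tau\in V_{3/2}$ is \emph{superconformal}
if $L(n)\tau=0$ for $n>0$ and
\begin{gather}
   \tau_{(0)}\tau=2\omega,\qquad \tau_{(1)}\tau=0,\qquad
   \tau_{(2)}\tau=\tfrac{2c}{3}\vac.
\end{gather}
Two superconformal elements are \emph{equivalent} if they lie in one orbit of
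$\Aut(V)$.
\end{defn}

The modes of $\omega$ and $\tau$ then satisfy the Neveu--Schwarz relations. In
particular $\tau_{(0)}^2=L(-1)$. If $V_{1/2}=0$ then the condition $L(n)\tau=0$
holds for reasons of degree.

The following standard fact is the reason that the symmetry groups in \cite{JF}
are finite.

\begin{lem}\label{lem:nocurrent}
Suppose that $V_{1/2}=0$ and that $\tau$ is superconformal. If $x\in V_1$ and
$x_{(0)}\tau=0$, then $x=0$.
\end{lem}
\begin{proof}
We have $x_{(n)}\tau=0$ for $n\geq1$ for reasons of degree. Skew-symmetry now gives
$\tau_{(0)}x=0$, so $L(-1)x=\tau_{(0)}^2x=0$. Since $L(1)x\in\CC\vac$ is killed by
$L(-1)$, we obtain $2x=[L(1),L(-1)]x=0$.
\end{proof}

\subsection{Invariant elements}

The next result abstracts an argument used for Conway's group in \cite{Dun07}.

\begin{prop}\label{prop:criterion}
Let $V$ be a VOSA with $V_{1/2}=0$ and $\dim V_1>1$, whose even part is generated
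by $V_1$. Let $\tau\in V_{3/2}$ satisfy $\tau_{(2)}\tau\neq0$. Suppose that some
finite subgroup $G$ of $\Aut(V)$ stabilizes the line $\CC\tau$ and acts
irreducibly on $V_1$. Then a multiple of $\tau$ is superconformal.
\end{prop}
\begin{proof}
The space $V_2$ is spanned by the vectors $x_{(-2)}\vac$ and
$x_{(-1)}y+y_{(-1)}x$ with $x,y\in V_1$. So it is a quotient of the $G$-module
$V_1\oplus\Sym^2V_1$. By irreducibility we have $V_1^G=0$ and
$\dim(\Sym^2V_1)^G\leq1$. Hence $V_2^G=\CC\omega$.

Write $\tau_{(2)}\tau=k\vac$. Since $k\neq0$, each element of $G$ multiplies $\tau$
by $\pm1$, and therefore fixes every $\tau_{(n)}\tau$. It follows that
$\tau_{(1)}\tau=0$ and that $\tau_{(0)}\tau=a\omega$ for some $a\in\CC$. The
commutator formula gives
\begin{gather}
   [L(2),\tau_{(0)}]=(L(-1)\tau)_{(3)}+3(L(0)\tau)_{(2)}=\tfrac32\tau_{(2)}.
\end{gather}
Applying this to $\tau$ we find $ac/2=3k/2$. So $c\neq0$, and if we rescale $\tau$
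to make $k=2c/3$ then $a=2$.
\end{proof}

\section{The algebra of rank fourteen}\label{sec:VE}

\subsection{Structure}

Let $\gt{e}$ be the simple Lie algebra of type $E_7$, let $H$ be the corresponding
simply connected complex group, and let $U$ be its irreducible module of dimension
$56$. The action on $U$ is faithful and preserves a symplectic form. We regard $H$
as a subgroup of $\Sp(U)$, and its centre is then $\{\pm1\}$.

Let $Q$ be the $E_7$ root lattice and let $Q'$ be its non-trivial coset in the dual
lattice. The minimal vectors of $Q'$ have norm $3/2$, and are the weights of $U$.
The lattice
\begin{gather}
   (E_7^2)^+=(Q\times Q)\cup(Q'\times Q')
\end{gather}
is odd and unimodular, and has no vectors of norm $1$. We let $V^E$ be its VOSA. In
\S\S\ref{sec:VE}--\ref{sec:U} we abbreviate $V^E$ to $V$.

The even part of $V$ is $V_Q\otimes V_Q=E_{7,1}\otimes E_{7,1}$, and it is
generated by $V_1$. The odd part is an irreducible module over the even part.
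Exponentiating the operators $x_{(0)}$ for $x\in V_1$ gives an action of $H\times
H$ on $V$, and as modules for this group we have
\begin{gather}
   V_{1/2}=0,\qquad V_1=\gt{e}\oplus\gt{e},\qquad V_{3/2}=U\otimes U.
\end{gather}
The vectors $e^x$ with $x$ of norm $3$ form a basis of $V_{3/2}$. Among these,
$e^x_{(2)}e^y$ is non-zero exactly when $y=-x$. So the bilinear form on $V_{3/2}$
given by $(a,b)\mapsto a_{(2)}b\in\CC\vac$ is non-degenerate.

\subsection{Automorphisms}

The element $(-1,-1)$ of $H\times H$ acts trivially on $V$, and $(-1,1)$ acts as
$\theta$. Write $\Aut^0(V)$ for the image of $H\times H$ in $\Aut(V)$.

\begin{lem}\label{lem:aut}
An automorphism of $V$ that is trivial on $V_1$ lies in $\langle\theta\rangle$. The
group $\Aut^0(V)\cong(H\times H)/\langle(-1,-1)\rangle$ has index two in
$\Aut(V)$. The other coset contains an element $\sigma$ such that conjugation by
$\sigma$ sends $(g,h)$ to $(h,g)$.
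\end{lem}
\begin{proof}
An automorphism that is trivial on $V_1$ is trivial on the even part. By Schur's
lemma it acts on the odd part by a scalar, and this scalar must be $\pm1$.

Every automorphism of $\gt{e}$ is inner, so $H\times H$ induces all the
automorphisms of $\gt{e}\oplus\gt{e}$ that preserve the two ideals. The exchange of
the two copies of $Q$ is an isometry of $(E_7^2)^+$, and so lifts to $V$. After
multiplying a lift by an element of $\Aut^0(V)$, we may assume that it acts on $V_1$
by $(x,y)\mapsto(y,x)$. We take this to be $\sigma$.
\end{proof}

\section{The group $U_3(8)$}\label{sec:U}

\subsection{Characters}\label{sec:U:chars}

Let $S$ be the simple group $U_3(8)$, of order $2^9\cdot3^4\cdot7\cdot19$. We use
the following standard facts, for which see \cite{ATLAS}.

The Schur multiplier of $S$ has order $3$, and a Sylow $2$-subgroup of $S$ contains
exactly seven involutions. The irreducible characters of degree at most $133$ have
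degrees
\begin{gather}\label{eqn:degrees}
   1,\ 56,\ 57,\ 57,\ 133,\ 133,\ 133.
\end{gather}
We write $\chi$ for the one of degree $56$, and $\psi_1,\psi_2,\psi_3$ for those of
degree $133$. Their values are given in Table~\ref{tab:chars}, where $\psi_i$ takes
the value $5$ on the $i$-th class of elements of order $4$ and the value $-3$ on
the other two.

\begin{table}[ht]
\centering
\caption{Some characters of $U_3(8)$}\label{tab:chars}
\smallskip
\begin{tabular}{c|cccccccccc}
element order & 1 & 2 & 3 & 3 & 4 & 6 & 7 & 9 & 19 & 21\\
number of classes & 1 & 1 & 2 & 1 & 3 & 2 & 3 & 3 & 6 & 6\\
centralizer order & 5515776 & 1536 & 1512 & 81 & 64 & 24 & 21 & 27 & 19 & 21\\
\hline
$\chi$ & 56 & $-8$ & $-7$ & 2 & 0 & 1 & 0 & 2 & $-1$ & 0\\
$\psi_i$ & 133 & 5 & 7 & $-2$ & $5,-3,-3$ & $-1$ & 0 & 1 & 0 & 0\\
$\Sym^2\chi$ & 1596 & 60 & 21 & 3 & $-4$ & $-3$ & 0 & 3 & 0 & 0
\end{tabular}
\end{table}

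The group $\Out(S)$ is isomorphic to $3\times S_3$. Its derived subgroup is
generated by a diagonal automorphism, which permutes the $\psi_i$ cyclically. The
permutation group that $\Out(S)$ induces on the $\psi_i$ is therefore non-abelian,
so it is the full symmetric group. We set
\begin{gather}
   A=\{\alpha\in\Aut(S)\mid\psi_3\circ\alpha=\psi_3\}.
\end{gather}
This subgroup has index three in $\Aut(S)$, and has the shape $U_3(8).6$.

From Table~\ref{tab:chars} we compute
\begin{gather}\label{eqn:mult}
   \langle\Sym^2\chi,\psi_i\rangle
   =\frac{133}{3456}+\frac{25}{128}+\frac{7}{36}-\frac{2}{27}
     +\frac{1}{16}+\frac14+\frac13=1.
\end{gather}

\subsection{Embeddings}

We require two results of Griess and Ryba.

\begin{thm}[\cite{GR94}]\label{thm:GR1}
The group $S$ embeds in $H/\{\pm1\}$.
\end{thm}

The second is a consequence of the list of finite simple groups that embed
projectively in an exceptional complex Lie group.

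\begin{thm}[\cite{GR02}]\label{thm:GR2}
A non-abelian finite simple subgroup of $H/\{\pm1\}$ whose order is divisible by
$19$ is isomorphic to $L_2(19)$, $L_2(37)$ or $U_3(8)$.
\end{thm}

Since the Schur multiplier of $S$ has odd order, Theorem~\ref{thm:GR1} provides an
embedding of $S$ in $H$. The next lemma describes all such embeddings. It is known
in substance (cf.\ \cite{GR94}), and we include a proof.

\begin{lem}\label{lem:emb}
For every embedding $\rho:S\to H$, the module $U$ affords $\chi$ and the module
$\gt{e}$ affords one of the $\psi_i$. Each $\psi_i$ occurs, and two embeddings with
the same $\psi_i$ are conjugate in $H$.
\end{lem}
\begin{proof}
The action of $S$ on $U$ is non-trivial, so it affords $\chi$ by
(\ref{eqn:degrees}). An element of $\gt{e}$ fixed by $S$ acts on $U$ as a scalar, and
so is zero. Thus $\gt{e}$ has no trivial constituent. As $133$ is not a sum of
$56$'s and $57$'s, the module $\gt{e}$ is irreducible. Composing $\rho$ with
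automorphisms of $S$ shows that each $\psi_i$ occurs.

Suppose that $\rho$ and $\rho'$ both give $\psi_i$. Choose $k\in\GL(U)$ with
$k\rho k^{-1}=\rho'$. An invariant bilinear form on an irreducible module is unique
up to scale, so we may rescale $k$ to lie in $\Sp(U)$. Then $\gt{e}$ and
$k\gt{e}k^{-1}$ are both $\rho'(S)$-submodules of $\gt{sp}(U)\cong\Sym^2U$ that afford
$\psi_i$. They coincide by (\ref{eqn:mult}). So $k$ induces an automorphism of
$\gt{e}$, which is inner. The centralizer of $\gt{e}$ in $\Sp(U)$ is $\{\pm1\}$, and
this lies in $H$. Hence $k\in H$.
\end{proof}

\subsection{Construction}

Choose embeddings $\rho_1,\rho_2:S\to H$ for which $\gt{e}$ affords $\psi_1$ and
$\psi_2$, respectively. Let $\Gamma\cong S$ be the image of
$(\rho_1,\rho_2):S\to H\times H$ in $\Aut(V)$, and let $N$ be the normalizer of
$\Gamma$ in $\Aut(V)$.

\begin{lem}\label{lem:N}
Conjugation on $\Gamma$ gives an isomorphism $N/\langle\theta\rangle\cong A$. The
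group $N$ acts irreducibly on $V_1$.
\end{lem}
\begin{proof}
The two ideals of $V_1$ are non-isomorphic irreducible $\Gamma$-modules. An element
of $N$ permutes the ideals, so the automorphism of $S$ that it induces preserves
the set $\{\psi_1,\psi_2\}$, and thus lies in $A$. An element that centralizes
$\Gamma$ acts on each ideal by a scalar. A scalar automorphism of a non-abelian Lie
algebra is the identity, so such an element lies in $\langle\theta\rangle$ by
Lemma~\ref{lem:aut}.

Conversely, let $\alpha\in A$. If $\alpha$ fixes $\psi_1$ and $\psi_2$, then
Lemma~\ref{lem:emb} shows that $(\rho_1\alpha,\rho_2\alpha)$ is conjugate to
$(\rho_1,\rho_2)$ in $H\times H$. If $\alpha$ exchanges $\psi_1$ and $\psi_2$, the same
lemma shows that $(\rho_1\alpha,\rho_2\alpha)$ is conjugate in $H\times H$ to
$(\rho_2,\rho_1)$, and this is the conjugate of $(\rho_1,\rho_2)$ by $\sigma$. In both
cases $\alpha$ is induced by an element of $N$.

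The second case does arise, by \S\ref{sec:U:chars}, and it gives an element of $N$
that exchanges the two ideals. These ideals are the only non-zero proper
$\Gamma$-submodules of $V_1$, so $N$ is irreducible.
\end{proof}

\begin{thm}\label{thm:exist}
The space $V_{3/2}^\Gamma$ is one dimensional, and is spanned by a superconformal
element $\tau_U$.
\end{thm}
\begin{proof}
The $\Gamma$-module $V_{3/2}=U\otimes U$ affords $\chi^2$. Since $\chi$ is real and
irreducible, the fixed space is a line $\CC\tau$, and $N$ stabilizes this line. A
non-degenerate invariant form remains non-degenerate on the fixed space of a finite
group, so $\tau_{(2)}\tau\neq0$. By Lemma~\ref{lem:N}, the group $N$ is finite and
irreducible on $V_1$. Now apply Proposition~\ref{prop:criterion} with $G=N$.
\end{proof}

The group $N$ multiplies $\tau_U$ by $\pm1$, and $\theta\tau_U=-\tau_U$. Writing $N_+$
for the stabilizer of $\tau_U$ in $N$, we therefore have
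\begin{gather}\label{eqn:Nplus}
   N=\langle\theta\rangle\times N_+,\qquad N_+\cong A.
\end{gather}

\subsection{Symmetries}

Set $F=\Aut(V,\tau_U)$ and $F_0=F\cap\Aut^0(V)$. As in \cite{Dun06}, we first show
that $F$ is finite and then prove a maximality statement.

\begin{prop}\label{prop:finite}
The group $F$ is finite. Its subgroup $F_0$ acts faithfully on the first ideal of
$V_1$.
\end{prop}
\begin{proof}
The stabilizer of $\tau_U$ in $H\times H$ is an algebraic subgroup. Its Lie algebra
consists of the $x\in V_1$ with $x_{(0)}\tau_U=0$, so it is zero by
Lemma~\ref{lem:nocurrent}. Thus $F_0$ is finite, and so is $F$.

An element of $F_0$ that is trivial on the first ideal has a representative $(1,h)$.
The tensor $\tau_U\in U\otimes U$ defines a non-zero map $U^*\to U$ between
irreducible $S$-modules, so it is non-degenerate. Hence $(1\otimes h)\tau_U=\tau_U$
forces $h=1$.
\end{proof}

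\begin{prop}\label{prop:max}
Let $X$ be a finite subgroup of $\Aut(\gt{e})=H/\{\pm1\}$ that contains a copy of $S$.
Then this copy is the unique minimal normal subgroup of $X$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:emb}, $S$ is irreducible on $\gt{e}$. Note that any irreducible
subgroup of $\Aut(\gt{e})$ has trivial centralizer, since the only scalar automorphism
is the identity.

Let $M$ be a minimal normal subgroup of $X$. The isotypic components of $\gt{e}$ for
$M$ are permuted transitively by $S$, so their number $n$ divides $133$. The
corresponding permutation character contains the trivial character once. By
(\ref{eqn:degrees}), $n-1$ is then a sum of $56$'s and $57$'s. This excludes $n=7$,
$19$ and $133$, so $\gt{e}$ is isotypic for $M$. If $M$ were abelian it would act by
scalars, which is impossible.

So $M=T_1\times\cdots\times T_k$ with the $T_j$ non-abelian and simple. An irreducible
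$M$-submodule of $\gt{e}$ is a tensor product of non-trivial irreducible $T_j$-modules.
Their dimensions $d_j>1$ have product dividing $133=7\cdot19$, so $k\leq2$. The
perfect group $S$ therefore normalizes $T_1$. Since $\Out(T_1)$ is solvable, $S$
induces inner automorphisms of $T_1$, and it does not centralize $T_1$. Hence $S$ is
isomorphic to a subgroup of $T_1$, and $d_1\geq56$. It follows that $d_1=133$ and $k=1$.

Now $M$ is simple and irreducible on $\gt{e}$, so it has trivial centralizer. Since $S$
induces inner automorphisms of $M$, we conclude that $S\leq M$. The groups $L_2(19)$ and
$L_2(37)$ are smaller than $S$, so $M=S$ by Theorem~\ref{thm:GR2}.
\end{proof}

We can now identify the symmetry group and characterize $\tau_U$.

\begin{thm}\label{thm:main}
We have $\Aut(V^E,\tau_U)\cong U_3(8).6$. Every superconformal element of $V^E$ that is
fixed by a subgroup isomorphic to $U_3(8)$ is equivalent to $\tau_U$.
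\end{thm}
\begin{proof}
By Propositions~\ref{prop:finite} and~\ref{prop:max}, $\Gamma$ is the unique minimal
normal subgroup of $F_0$. Since $F_0$ is normal in $F$, so is $\Gamma$. Thus $F\leq N$,
and $F=N_+\cong A$ by (\ref{eqn:Nplus}).

Let $\tau'$ be superconformal and fixed by a copy of $S$. This copy lies in
$\Aut^0(V)$ because $S$ is perfect. It lifts to a homomorphism
$(\rho,\rho'):S\to H\times H$ because the Schur multiplier of $S$ has odd order. If one
of $\rho,\rho'$ were trivial then $U\otimes U$ would afford a multiple of $\chi$, and
would have no fixed vector. So both are embeddings. Let $\psi_i$ and $\psi_j$ be their
characters on $\gt{e}$.

Suppose that $i=j$. By Lemma~\ref{lem:emb} we may assume that $\rho=\rho'$. The line of
$S$-invariants in $U\otimes U$ is then spanned by the tensor dual to the symplectic
form, and this is fixed by the diagonal copy of $H$. This contradicts
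Lemma~\ref{lem:nocurrent}.

So $i\neq j$. After composing with an automorphism of $S$ we may take $(i,j)=(1,2)$.
After conjugating in $H\times H$ we may take $(\rho,\rho')=(\rho_1,\rho_2)$. Then $\tau'$
is a superconformal multiple of $\tau_U$, so it is $\tau_U$ or $\theta\tau_U$.
\end{proof}

\section{Clifford modules}\label{sec:Cl}

In this section we give a second construction, which is independent of
\S\ref{sec:U} and applies to other lattices as well.

\subsection{Graded Lie algebras}

Let $\gt{g}$ be a semisimple Lie algebra with its Killing form, and let $\{x_p\}$ be an
orthonormal basis. Let $A(\gt{g})$ be the Clifford module VOSA on $\gt{g}$, which has rank
$\frac12\dim\gt{g}$. By \cite{GO,KT}, a non-zero multiple $\tau_{\gt{g}}$ of
\begin{gather}\label{eqn:KT}
   \sum_{p,q,r}([x_p,x_q],x_r)\,
   x_p(-\tfrac12)x_q(-\tfrac12)x_r(-\tfrac12)\vac
\end{gather}
is superconformal in $A(\gt{g})$. A grading of $\gt{g}$ will let us move this element
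into a VOSA with no free fermions.

\begin{defn}
A Lie algebra grading $\gt{g}=\bigoplus_{a\in\FF_2^k}\gt{g}_a$ is \emph{balanced} if
$\gt{g}_0=0$, every $\gt{g}_a$ has even dimension, and
\[
   \sum_{\varphi(a)=1}\dim\gt{g}_a=16
\]
for every non-zero linear form $\varphi$ on $\FF_2^k$.
\end{defn}

\begin{prop}\label{prop:neighbor}
Suppose that a semisimple Lie algebra $\gt{g}$ of dimension $2n>0$ has a balanced grading.
Then there is an odd unimodular lattice $L$ of rank $n$, with no vectors of norm $1$,
such that $V_L$ has a superconformal element.
\end{prop}
\begin{proof}
The spaces $\gt{g}_a$ are mutually orthogonal and have even dimension. So we may choose a
basis of $\gt{g}$ consisting of $n$ orthogonal hyperbolic pairs $u_i^{\pm}$, with
$u_i^\pm\in\gt{g}_{a_i}$ say. The boson--fermion correspondence identifies $A(\gt{g})$ with
$V_{\ZZ^n}$, and sends $u_i^{\pm}(-\frac12)\vac$ to a multiple of $e^{\pm\epsilon_i}$,
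where $\{\epsilon_i\}$ is the standard basis of $\ZZ^n$. The grading of $\gt{g}$ extends to
$A(\gt{g})$, and the component of degree zero is $V_K$, where
\begin{gather}
   K=\Bigl\{x\in\ZZ^n\Bigm|\sum_ix_ia_i=0\Bigr\}.
\end{gather}
The element (\ref{eqn:KT}) lies in this component, so $\tau_{\gt{g}}\in V_K$. No non-zero
linear form vanishes on all the $a_i$. Hence they span $\FF_2^k$, and $K$ has
determinant $4^k$.

For each linear form $\varphi$ set
\begin{gather}
   \lambda_\varphi=\frac12\sum_{\varphi(a_i)=1}\epsilon_i.
\end{gather}
If $\varphi\neq0$ then $\lambda_\varphi$ has eight non-zero coordinates, and so has norm
$2$. If $\varphi$ and $\varphi'$ are distinct and non-zero, the supports of
$\lambda_\varphi$ and $\lambda_{\varphi'}$ have symmetric difference of size eight. So
they meet in four coordinates, and $(\lambda_\varphi,\lambda_{\varphi'})=1$. Also
$(\lambda_\varphi,x)\in\ZZ$ for $x\in K$. Thus the lattice $L$ generated by $K$ and the
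$\lambda_\varphi$ is integral.

The $2^k$ vectors $\lambda_\varphi$ are distinct modulo $K$, and an integral overlattice of
$K$ has index at most $2^k$. So $L$ is unimodular, and is the union of the cosets
$\lambda_\varphi+K$. There are no vectors of norm $1$ in $K$, because each $a_i$ is
non-zero. A vector in any other coset has eight coordinates in $\frac12+\ZZ$, and so has
norm at least $2$.

Finally, $V_K$ is a subalgebra of $V_L$ with the same Virasoro element, so $\tau_{\gt{g}}$
is superconformal in $V_L$. In particular $V_L$ has odd vectors, so $L$ is odd.
\end{proof}

To identify $L$ we use Kneser's classification \cite[Ch.~16]{CS}. The odd unimodular
lattices of rank at most $16$ with no vectors of norm $1$ are
\begin{gather}\label{eqn:Kneser}
   D_{12}^+,\qquad (E_7^2)^+,\qquad A_{15}^+,\qquad (D_8^2)^+,
\end{gather}
of ranks $12$, $14$, $15$ and $16$, respectively.

\begin{eg}
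The Pauli matrices grade $\gt{sl}_2$ by $\FF_2^2$, with a one dimensional component in each
non-zero degree. Giving this grading to each summand of $\gt{sl}_2^{\oplus8}$ yields a
balanced grading. This recovers the existence of a superconformal element in rank $12$.
\end{eg}

\subsection{A second structure}

The standard $\FF_2^3$-grading of the octonions induces a grading of their derivation
algebra $\gt{g}_2$. Its component of degree zero vanishes, and the other seven components
are Cartan subalgebras, of dimension $2$ (see \cite[Ch.~4]{EK}). Give this grading to both
summands of $\gt{g}=\gt{g}_2\oplus\gt{g}_2$. A non-zero linear form takes the value $1$ at four
points of $\FF_2^3$, so the grading of $\gt{g}$ is balanced.

We apply Proposition~\ref{prop:neighbor}, choosing each hyperbolic pair inside one of the two
summands. The resulting lattice $L$ has rank $14$, so it is $(E_7^2)^+$ by
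(\ref{eqn:Kneser}). We denote the resulting superconformal element of $V^E$ by $\tau_G$.

\begin{thm}\label{thm:second}
The group $\Aut(V^E,\tau_G)$ contains an elementary abelian group of order $64$.
Consequently $\tau_G$ and $\tau_U$ are not equivalent.
\end{thm}
\begin{proof}
By our choice of basis we have $\ZZ^{14}=\ZZ^7\oplus\ZZ^7$, where the coordinates of each
summand are indexed by the non-zero $a\in\FF_2^3$. Set
\begin{gather}
   K'=\Bigl\{x\in\ZZ^7\Bigm|\sum_ax_aa=0\Bigr\},\qquad K_0=K'\oplus K'.
\end{gather}
The sum (\ref{eqn:KT}) splits into two parts, one for each copy of $\gt{g}_2$, and each part
has degree zero in $\FF_2^3$. So $\tau_G\in V_{K_0}$.

The lattice $K_0$ has determinant $64^2$, and hence has index $64$ in $L$. It contains
$2\ZZ^{14}$. It also contains each $2\lambda_\varphi$,since the four points of an affine plane in $\FF_2^3$ sum to zero. Thus $L/K_0$ is elementary
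abelian. The group $\Hom(L/K_0,\CC^\times)$ acts faithfully on $V_L$, with $\xi$ multiplying
the component of momentum $x$ by $\xi(x)$. It fixes $V_{K_0}$ pointwise, and so fixes $\tau_G$.

An elementary abelian $2$-subgroup of $U_3(8)$ has order at most $8$, by \S\ref{sec:U:chars}.
So an elementary abelian $2$-subgroup of $U_3(8).6$ has order at most $16$. The last claim now
follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Small rank}

\begin{thm}\label{thm:lattices}
Let $L$ be an odd unimodular lattice of rank at most $16$ with no vectors of norm $1$. Then
$V_L$ has a superconformal element.
\end{thm}
\begin{proof}
We go through the list (\ref{eqn:Kneser}). Rank $12$ is due to Duncan \cite{Dun07}, and rank
$14$ is treated above.

For rank $15$, identify $\FF_2^4$ with $\FF_4^2$. Its non-zero vectors are partitioned by the
five $\FF_4$-lines, and each line is a copy of $\FF_2^2$. To each line attach two copies of
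$\gt{sl}_2$, graded by that line through the Pauli matrices. This grades
$\gt{sl}_2^{\oplus10}$ so that each non-zero degree has a component of dimension $2$. A non-zero
linear form takes the value $1$ at eight points, so the grading is balanced.
Proposition~\ref{prop:neighbor} gives a lattice of rank $15$, which must be $A_{15}^+$.

Rank $16$ follows from \cite[\S2]{GJF}. There it is shown that a self-dual ternary code of length
$n$ determines a unimodular lattice containing $\sqrt3\,\ZZ^n$ whose VOSA has a superconformal
element. This lattice is odd, and its vectors of norm $1$ come from codewords of weight $3$. There
is a self-dual ternary code of length $16$ and minimum weight $6$ \cite{CPS}, and its lattice must
be $(D_8^2)^+$.
\end{proof}

Under the usual regularity and positivity hypotheses, there are five self-dual VOSAs of rank at
most $16$ with non-zero odd part and no free fermions \cite{BLTZ,HM,Ray}. Four are attached to the
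lattices (\ref{eqn:Kneser}). The fifth has rank $31/2$ and even part $E_{8,2}$.

\begin{cor}\label{cor:small}
Each of these five VOSAs has a superconformal element, with the possible exception of the one of
rank $31/2$.
\end{cor}

The two remaining candidates of type $E$ are not settled by our arguments.

\begin{ques}
Is there an $N=1$ VOSA with no free fermions whose even part is $E_{7,2}$ or $E_{8,2}$? Does $V^E$
have a superconformal element that is equivalent to neither $\tau_U$ nor $\tau_G$?
\end{ques}

\end{document}
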